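\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\wt}{wt}
\newcommand{\aaa}{{\bf a}}
\newcommand{\bbb}{{\bf b}}
\newcommand{\ccc}{{\bf c}}
\newcommand{\ddd}{{\bf d}}
\newcommand{\uuu}{{\bf u}}
\newcommand{\vvv}{{\bf v}}
\newcommand{\www}{{\bf w}}
\newcommand{\xxx}{{\bf x}}
\newcommand{\yyy}{{\bf y}}
\newcommand{\Alph}{\mathbb{A}}
\newcommand{\Cone}{\mathcal{C}}
\numberwithin{equation}{section}
\renewcommand{\Alph}{\mathbb{A}}

\begin{document}

\title{The ${\bf cd}$-index of the descent polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chebikin and Ehrenborg proved that the alternating word maximizes the
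$f$-vector of the descent polytope. We prove that it maximizes every
coefficient of the $\ccc\ddd$-index, and hence the whole flag $f$-vector.
More precisely, their inequality between the words $\uuu\yyy\xxx\vvv$ and
$\uuu\yyy\yyy\overline{\vvv}$ holds, and is strict, at every
$\ccc\ddd$-monomial other than $\ccc^{n}$. We obtain a non-commutative
generating function for the flag $f$-vectors and a subtraction-free rule for
the $\ccc\ddd$-index. We also determine the words with a given number of runs
that maximize the $f$-vector. Finally, we show that the maximization theorem
extends from paths to trees for the $f$-vector, but not for the flag
$f$-vector.
\end{abstract}

\section{Introduction}

Among all descent sets of permutations of $n$ elements, the two alternating
sets occur most often. This theorem of Niven~\cite{Niven} and
de~Bruijn~\cite{de_Bruijn} is a statement about volumes. For a word
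$\vvv=\vvv_{1}\cdots\vvv_{n-1}$ in the letters $\xxx$ and $\yyy$, the
\emph{descent polytope} $\DP_{\vvv}$ is the subset of $[0,1]^{n}$ where
$x_{i}\leq x_{i+1}$ when $\vvv_{i}=\xxx$ and $x_{i}\geq x_{i+1}$ when
$\vvv_{i}=\yyy$. It is the order polytope~\cite{Stanley} of an oriented path,
and its normalized volume counts the permutations with descent word $\vvv$.

Chebikin and Ehrenborg~\cite{CE} showed that face numbers behave as the volume
does. Let $\overline{\vvv}$ be the word $\vvv$ with the two letters exchanged.
By \cite[Theorem~2.4]{CE}, the $n$-dimensional polytope
$\DP_{\uuu\yyy\xxx\vvv}$ has more faces than
$\DP_{\uuu\yyy\yyy\overline{\vvv}}$ in each dimension less than $n$, so the
alternating words have the largest $f$-vector. They asked for a description
of the $\ccc\ddd$-index $\Psi(\DP_{\vvv})$, which records the numbers of all
chains of faces. Recent work on faces of order polytopes includes the
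$f$-vectors for crown posets~\cite{LS} and Fourier's proof of the Hibi--Li
conjecture~\cite{Fourier}. These results concern the $f$-vector, and we know
of no earlier answer to the question about chains.

The main result of this paper is that the difference
$$
\Psi(\DP_{\uuu\yyy\xxx\vvv})-\Psi(\DP_{\uuu\yyy\yyy\overline{\vvv}})
$$
has a positive coefficient at every $\ccc\ddd$-monomial of degree $n$ except
$\ccc^{n}$; see Theorem~\ref{theorem_inequality}. The exception is forced,
since $\ccc^{n}$ has coefficient $1$ for every polytope. It follows that the
alternating words are the only maximizers of each of the other coefficients,
and of each non-trivial flag number; see Corollary~\ref{corollary_max}.

The proof starts from a formula for chains of faces as a sum over integer
sequences. The formula yields a generating function for the flag $f$-vectors,
extending the one for $f$-vectors in~\cite{CE}; see
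Theorem~\ref{theorem_Phi}. It also yields a subtraction-free rule for the
$\ccc\ddd$-index; see Theorem~\ref{theorem_rule}. Positivity comes from
Stembridge's enriched $P$-partitions~\cite{Stembridge}, in the left enriched
version of Petersen~\cite{Petersen}.

Ehrenborg and Mahajan~\cite{EM} proved Gessel's conjecture on the most
frequent descent word with a given number of runs. Chebikin and Ehrenborg asked
whether the same word maximizes the $f$-vector. It does; see
Theorem~\ref{theorem_runs}.

The volume of the order polytope of an oriented tree is also largest when the
orientation alternates~\cite{Stachowiak,Iriarte}. We show that the same is true
of the $f$-vector, but that it is false for the number of complete flags; see
Theorem~\ref{theorem_trees}. Thus the main result cannot be extended to all
trees. The last section lists some problems that remain.

\section{An expression for the flag $f$-vector}
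\label{section_flag}

For an $n$-dimensional polytope $A$ and $S\subseteq\{0,\ldots,n-1\}$, the flag
number $f_{S}$ counts the chains of faces whose set of dimensions is $S$. Put
$\Psi(A)=\sum_{S}f_{S}\cdot u_{0}\cdots u_{n-1}$, where $u_{i}=\bbb$ for
$i\in S$ and $u_{i}=\aaa-\bbb$ otherwise. This non-commutative polynomial is a
polynomial in $\ccc=\aaa+\bbb$ and $\ddd=\aaa\bbb+\bbb\aaa$, called the
\emph{$\ccc\ddd$-index}~\cite{BK}.

Fix $N\geq1$ and commuting variables $t_{0},\ldots,t_{N}$, and write
$X_{j}=t_{j}+\cdots+t_{N}$ and $X_{N+1}=0$. Define a degree-preserving linear
map $\gamma$ from $\aaa\bbb$-polynomials to $\mathbb{Q}[t_{0},\ldots,t_{N}]$
as follows. For $0=j_{0}\leq j_{1}\leq\cdots\leq j_{n}\leq N$, the coefficient
of $t_{j_{1}}\cdots t_{j_{n}}$ in the image of a monomial of degree $n$ is
obtained by setting, in the $i$th position,
$$
(\aaa,\bbb)=(1,1)\ \text{ if } j_{i-1}<j_{i},
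\qquad
(\aaa,\bbb)=(1,0)\ \text{ if } j_{i-1}=j_{i}.
$$
In $\gamma(\Psi(A))$ this coefficient is $f_{S}$, where
$S=\{i-1: j_{i-1}<j_{i}\}$. The map $\gamma$ is injective in degree $n$ when
$N\geq n$, and
$$
\gamma(\Psi(A))=\sum_{G}\wt(G),
\qquad
\wt(G)=t_{0}^{\dim G_{0}}\prod_{j=1}^{N}t_{j}^{\dim G_{j}-\dim G_{j-1}},
$$
where $G$ ranges over the multichains
$G_{0}\subseteq\cdots\subseteq G_{N}=A$ of non-empty faces. This is the
encoding of flag $f$-vectors by type~$B$ quasisymmetric functions;
see~\cite{Chow,ER}.

Suppose that the vertices of $A$ are $0/1$-vectors, and let $z$ be a coordinate
that is not constant on $A$. The \emph{state} of a multichain $G$ at $z$ is the
integer $\sigma\in[-N,N]$ such that $|\sigma|$ is the least $j$ with $z$
non-constant on $G_{j}$, and such that $\sigma<0$ if $z=0$ on $G_{0}$ and
$\sigma>0$ if $z=1$ on $G_{0}$. Let $t_{|\sigma|}\cdot\varphi_{A}(\sigma)$ be
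the total weight of the multichains with state $\sigma$. Given a second such
pair $(B,z')$, \emph{gluing} produces the polytope
$C=\{(a,b)\in A\times B: z(a)=z'(b)\}$.

\begin{lemma}
\label{lemma_gluing}
The non-empty faces of $C$ correspond to the pairs $(G,H)$ of non-empty faces
of $A$ and $B$ with $z(G)=z'(H)$. Multichains of $C$ with state $\sigma$
correspond to pairs of multichains with state $\sigma$, and the weight of such
a pair is the product of the two weights divided by $t_{|\sigma|}$. Hence
$\varphi_{C}=\varphi_{A}\cdot\varphi_{B}$.
\end{lemma}
\begin{proof}
The faces of $C$ are the sections of those faces $G\times H$ whose relative
interior meets the hyperplane $z=z'$. Each of $z(G)$ and $z'(H)$ is $\{0\}$,
$\{1\}$ or $[0,1]$, so this happens exactly when $z(G)=z'(H)$. The section then
projects onto both $G$ and $H$, and has dimension
$\dim G+\dim H-\dim z(G)$. The statements about multichains follow.
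\end{proof}

\begin{theorem}
\label{theorem_sum}
For a word $\vvv$ of length $n-1$ we have
$$
\gamma(\Psi(\DP_{\vvv}))
=\sum_{(\sigma_{1},\ldots,\sigma_{n})}t_{|\sigma_{1}|}\cdot w_{2}\cdots w_{n},
\qquad
w_{i}=\begin{cases}
t_{|\sigma_{i}|}&\text{if }\sigma_{i}\neq\sigma_{i-1},\\
X_{|\sigma_{i}|}&\text{if }\sigma_{i}=\sigma_{i-1}.
\end{cases}
$$
The sum is over the integer sequences in $[-N,N]^{n}$ with
$\sigma_{i}\leq\sigma_{i+1}$ when $\vvv_{i}=\xxx$ and
$\sigma_{i}\geq\sigma_{i+1}$ when $\vvv_{i}=\yyy$. Each term is the total
weight of the multichains having state $\sigma_{i}$ at $x_{i}$ for all $i$.
\end{theorem}
\begin{proof}
The case $n=1$ is clear. Consider the triangle $0\leq z\leq z'\leq1$. For each
of the equations $z=0$, $z=z'$ and $z'=1$, record the least $j$ such that the
equation does not hold on all of $G_{j}$. This identifies multichains with
triples $(i_{1},i_{2},i_{3})$ in $\{0,\ldots,N\}^{3}$ that contain a zero. The
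weight is $t_{i_{1}}t_{i_{2}}t_{i_{3}}/t_{0}$, and the pair of states
$(\sigma,\sigma')$ at $z$ and $z'$ is
$$
(\min(i_{2},i_{3}),i_{3}),\qquad(-i_{1},i_{3}),\qquad
(-i_{1},-\min(i_{1},i_{2}))
$$
when $i_{1}=0$, $i_{2}=0$, $i_{3}=0$, respectively. Thus $\sigma\leq\sigma'$.
A pair $\sigma<\sigma'$ comes from a single triple, of weight
$t_{|\sigma|}t_{|\sigma'|}$. A pair $\sigma=\sigma'$ comes from one triple for
each $i_{2}\geq|\sigma|$, with total weight $t_{|\sigma|}X_{|\sigma|}$.
Appending a letter to $\vvv$ glues a triangle to $\DP_{\vvv}$ along the last
coordinate, so the theorem follows from Lemma~\ref{lemma_gluing}.
\end{proof}

Let $\Phi=\sum_{\vvv}\gamma(\Psi(\DP_{\vvv}))\cdot\vvv$, and set
\begin{align*}
E_{j}&=(1-X_{j+1}\xxx-X_{j}\yyy)\cdot(1-X_{j}\xxx-X_{j+1}\yyy)^{-1}\\
&=1+t_{j}\cdot(\xxx-\yyy)\cdot(1-X_{j}\xxx-X_{j+1}\yyy)^{-1}.
\end{align*}
By the second expression there is a unique power series $\Theta$ with
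$$
E_{N}\cdots E_{1}E_{0}E_{1}\cdots E_{N}=1+(\xxx-\yyy)\cdot\Theta,
$$
and $\Theta$ is rational.

\begin{theorem}
\label{theorem_Phi}
The generating function of the flag $f$-vectors of the descent polytopes is
$\Phi=(1-\Theta\yyy)^{-1}\cdot\Theta$.
\end{theorem}
\begin{proof}
Let $g_{\sigma}$ be the part of $\Phi$ coming from sequences that begin with
$\sigma$, and put $j=|\sigma|$. Theorem~\ref{theorem_sum} gives
$$
g_{\sigma}=t_{j}\Bigl(1+\xxx\sum_{\tau>\sigma}g_{\tau}
+\yyy\sum_{\tau<\sigma}g_{\tau}\Bigr)+X_{j}(\xxx+\yyy)g_{\sigma}.
$$
With $H_{\sigma}=1+\xxx\sum_{\tau>\sigma}g_{\tau}+\yyy\sum_{\tau\leq\sigma}g_{\tau}$
this can be written in two ways:
$$
t_{j}H_{\sigma}=(1-X_{j}\xxx-X_{j+1}\yyy)g_{\sigma},\qquad
t_{j}H_{\sigma-1}=(1-X_{j+1}\xxx-X_{j}\yyy)g_{\sigma}.
$$
Hence $H_{\sigma-1}=E_{j}H_{\sigma}$. Since $H_{-N-1}=1+\xxx\Phi$ and
$H_{N}=1+\yyy\Phi$, we get
$1+\xxx\Phi=(1+(\xxx-\yyy)\Theta)(1+\yyy\Phi)$. Subtracting $1+\yyy\Phi$ and
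cancelling $\xxx-\yyy$ on the left leaves $\Phi=\Theta(1+\yyy\Phi)$.
\end{proof}

The case $N=1$, $t_{0}=t$, $t_{1}=1$ is the series computed in
\cite[Theorem~3.2]{CE}. For $N\geq n$ the series determines the
$\ccc\ddd$-indices in dimension $n$.

\section{A subtraction-free rule for the $\ccc\ddd$-index}
\label{section_cone}

Consider the ordered alphabet $\mathbb{A}=\{0<1'<1<\cdots<N'<N\}$, and put
$t_{j'}=t_{j}$. Write $\alpha\leq_{+}\beta$ if $\alpha<\beta$ or
$\alpha=\beta$ is unprimed, and $\alpha\leq_{-}\beta$ if $\alpha<\beta$ or
$\alpha=\beta$ is primed. Exactly one of $\alpha\leq_{+}\beta$ and
$\beta\leq_{-}\alpha$ holds. Each relation persists when its left side is
decreased or its right side is increased.

We work with functions $f:\mathbb{A}\to\mathbb{Q}[t_{0},\ldots,t_{N}]$,
multiplied pointwise. Define operators by
$$
R_{\pm}f(\alpha)=\sum_{\beta:\ \alpha\leq_{\pm}\beta}t_{\beta}f(\beta),\qquad
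L_{\pm}f(\alpha)=\sum_{\beta:\ \beta\leq_{\pm}\alpha}t_{\beta}f(\beta),\qquad
Zf=\sum_{\beta}t_{\beta}f(\beta).
$$
We abbreviate $R=R_{+}$ and $L=L_{-}$, and regard $Zf$ as a constant function,
so that $Z=L+R$. Call $f$ \emph{plain} if $f(j')=f(j)$ for all $j\geq1$. The
functions $Rf$ and $Lf$ are always plain, and $Lf(0)=0$.

Let $\Cone$ be the smallest set of functions that contains $1$ and is closed
under products, non-negative rational linear combinations and the four
operators $R_{\pm}$, $L_{\pm}$. Write $f\succeq g$ if $f-g\in\Cone$. Such
inequalities may be added and multiplied by elements of $\Cone$, and they are
preserved by $R_{\pm}$, $L_{\pm}$ and $Z$.

The next lemma is a form of the fundamental lemma of enriched
$P$-partitions~\cite{Stembridge,Petersen}. The map $\omega$ in its proof is due
to Billera, Ehrenborg and Readdy~\cite{BER}, and the link between such
functions and the $\ccc\ddd$-index is developed in~\cite{BHW}. We include the
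proof in our notation.

\begin{lemma}
\label{lemma_positive}
If $f\succeq0$, then $Zf$ is the image under $\gamma$ of a
$\ccc\ddd$-polynomial with non-negative coefficients.
\end{lemma}
\begin{proof}
Take a rooted tree with $n$ vertices in which each edge has a direction and a
sign. Consider the maps $v\mapsto\alpha_{v}$ from its vertices to $\mathbb{A}$
such that $\alpha_{u}\leq_{\epsilon}\alpha_{v}$ for each edge $u\to v$ of sign
$\epsilon$. The \emph{tree function} sends $\alpha$ to the sum, over the maps
with value $\alpha$ at the root, of the product of $t_{\alpha_{v}}$ over the
other vertices. Multiplying tree functions identifies their roots, and each of
the four operators attaches a new root. So we may assume that $f$ is a tree
function.

Label the vertices $1,\ldots,n$ so that an edge $u\to v$ is positive exactly
when $u<v$. This is possible because the graph has no cycles. Given any map,
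list the vertices by increasing value of $\alpha_{v}$, breaking ties in
increasing order of labels at unprimed letters and in decreasing order at
primed letters. The map satisfies the edge conditions exactly when the
resulting permutation $\pi$ is a linear extension of the directed tree. Let
$\epsilon(\pi)=\epsilon_{1}\cdots\epsilon_{n}$, where $\epsilon_{1}=+$ and
$\epsilon_{i}$ is the sign of $\pi_{i}-\pi_{i-1}$ for $i\geq2$. The maps that
give $\pi$ contribute
\begin{equation}
\label{equation_chain}
\sum_{0\leq_{\epsilon_{1}}\alpha_{1}\leq_{\epsilon_{2}}\cdots
\leq_{\epsilon_{n}}\alpha_{n}}t_{\alpha_{1}}\cdots t_{\alpha_{n}}.
\end{equation}

Let $\omega(\epsilon)$ be obtained from $\epsilon$ by replacing each factor
$+-$ with $2\ddd$ and each remaining sign with $\ccc$. Fix
$0=j_{0}\leq j_{1}\leq\cdots\leq j_{n}$ with $r$ strict inequalities. In a
block of equal positive indices, the signs between consecutive entries must
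have the form $-\cdots-+\cdots+$, and there are then two ways to place the
primes. In the block of zeros all signs must be $+$. So the coefficient of
$t_{j_{1}}\cdots t_{j_{n}}$ in \eqref{equation_chain} is $0$ if some factor
$+-$ occupies two equalities, and is $2^{r}$ otherwise. By the definition of
$\gamma$ the same holds for $\gamma(\omega(\epsilon))$. Therefore
\begin{equation}
\label{equation_extensions}
Zf=\gamma\Bigl(\sum_{\pi}\omega(\epsilon(\pi))\Bigr),
\end{equation}
where $\pi$ ranges over the linear extensions.
\end{proof}

The following functions and operators are used repeatedly:
$$
\begin{gathered}
m=R1,\qquad k=R_{-}1,\qquad e=m-k,\qquad p=2Rk,\qquad\mu=LL_{+}1,\\
Uf=mf+Rf,\qquad Wf=mf-Rf,\qquad Gf=Lf-mf=Zf-Uf.
\end{gathered}
$$
The functions $m,k,p,\mu$ lie in $\Cone$. The value $e(\alpha)$ is $t_{\alpha}$
for unprimed $\alpha$ and $-t_{\alpha}$ for primed $\alpha$.

\begin{lemma}
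\label{lemma_basic}
For all functions $f$ and $g$ we have
\begin{align}
Rf\cdot Rg&=R(f\cdot Rg)+R(g\cdot R_{-}f),\label{equation_RR}\\
L_{\pm}f\cdot Lg&=L_{\pm}(f\cdot Lg)+L(g\cdot L_{+}f),\label{equation_LL}\\
L(f\cdot Rg)&=Lf\cdot Rg+L(g\cdot L_{+}f),\label{equation_LR}\\
Rf-R_{-}f&=L_{+}f-Lf=ef,\label{equation_e}\\
Z(f\cdot Lg)&=Z(g\cdot R_{-}f).\label{equation_adjoint}
\end{align}
If $f$ is plain, then
\begin{equation}
\label{equation_plain}
R(ef)=e^{2}f,\qquad Z(ef)=t_{0}^{2}f(0),\qquad L(ef)=t_{0}^{2}f(0)-e^{2}f.
\end{equation}
\end{lemma}
\begin{proof}
Evaluate at $\alpha$, and let $\beta$ and $\delta$ be the arguments of $f$ and
$g$ in the double sums. For \eqref{equation_RR} and \eqref{equation_LL}, split
the left side according to whether $\beta\leq_{+}\delta$ or
$\delta\leq_{-}\beta$. For \eqref{equation_LR}, split it according to whether
$\alpha\leq_{+}\delta$ or $\delta\leq_{-}\alpha$. Equations \eqref{equation_e}
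and \eqref{equation_adjoint} are immediate from the definitions. In
\eqref{equation_plain}, the terms at $j'$ and $j$ cancel whenever both occur.
\end{proof}

\begin{lemma}
\label{lemma_identities}
The operator $W$ annihilates constants, and $WRg=R(kg)=-WLg$ for every
function $g$. If $f$ and $\chi$ are plain and $\chi(0)=0$, then
\begin{align}
WUf&=pf=-WGf,\label{equation_WU}\\
Z(f\cdot G\chi)&=-Z(\chi\cdot Wf),\label{equation_G}\\
R(k\cdot Uf)-m\cdot R(kf)&=RRR_{-}f+e^{2}\cdot Wf.\label{equation_commutator}
\end{align}
\end{lemma}
\begin{proof}
Taking one of the two functions in \eqref{equation_RR} to be $1$ gives
\begin{equation}
\label{equation_mR}
m\cdot Rg=R(kg)+RRg=R(mg)+RR_{-}g.
\end{equation}
Together with $W1=0$ and $L=Z-R$, this proves the first sentence. It also gives
$m^{2}=Rm+Rk=p+Re=p+e^{2}$, and
$$
WUf=m^{2}f+m\cdot Rf-R(mf)-RRf=m^{2}f-R(ef)=pf.
$$
Since $G=Z-U$, we have \eqref{equation_WU}. By Lemma~\ref{lemma_basic},
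$Z(f\cdot L\chi)=Z(\chi\cdot Rf)-Z(e\chi f)=Z(\chi\cdot Rf)$, which is
\eqref{equation_G}.

By \eqref{equation_mR}, the left side of \eqref{equation_commutator} equals
$R(k\cdot Rf)-RR_{-}(kf)$. The first term is
$$
R(m\cdot Rf)-e^{2}\cdot Rf=RR(mf)+RRR_{-}f-e^{2}\cdot Rf.
$$
Since $R_{-}(ef)=R(ef)-e^{2}f=0$, the second term is
$RR_{-}(mf)=RR(mf)-e^{2}mf$. Subtracting gives the result.
\end{proof}

Call $g$ \emph{decreasing} if it is the sum of a constant in $\Cone$ and a
function $R\zeta$ with $\zeta\succeq0$. In that case $Wg=R(k\zeta)\succeq0$,
and both $Wg$ and $Ug=Wg+2Rg$ are decreasing. Moreover, by
\eqref{equation_LR},
\begin{equation}
\label{equation_decreasing}
L(fg)\succeq g\cdot Lf\qquad\text{for $f\succeq0$ and $g$ decreasing.}
\end{equation}
The function $e^{2}$ does not lie in $\Cone$. The next lemma bounds the error
that it causes.

\begin{lemma}
\label{lemma_error}
If $\zeta\succeq0$, then $(e^{2}+\mu)\cdot L\zeta\succeq0$.
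\end{lemma}
\begin{proof}
As $L\zeta$ is plain and vanishes at $0$, we have
$e^{2}\cdot L\zeta=-L(e\cdot L\zeta)=LLL\zeta-LL_{+}L\zeta$. Two applications
of \eqref{equation_LL} give
$\mu\cdot L\zeta\succeq L(L_{+}1\cdot L\zeta)\succeq LL_{+}L\zeta$.
\end{proof}

Now let $\varphi$ be the function of Section~\ref{section_flag} for the last
coordinate of $\DP_{\www}$. If $\www$ ends with $\xxx$, define plain functions
$l$ and $h$ by
$$
l(j)=2^{|\www|}\varphi(-j),\qquad h(j)=2^{|\www|}\varphi(j).
$$
If $\www$ ends with $\yyy$, interchange the two definitions. For the empty word
$l=h=1$. The words $\www$ and $\overline{\www}$ have the same pair $(l,h)$.
Appending a letter to $\www$ is a \emph{continuation} if it repeats the last
letter, and a \emph{turn} otherwise. Appending to the empty word counts as a
turn. A prime on a function refers to the longer word.

\begin{theorem}
\label{theorem_rule}
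For a word $\www$ of length $n-1$ we have
$2^{n}\cdot\gamma(\Psi(\DP_{\www}))=Z(l+h)$. Put $(f_{0},f_{1})=(l,h)$ for a
continuation and $(f_{0},f_{1})=(h,l)$ for a turn. Then
$$
l'=mf_{0}+Rf_{0},\qquad h'=Zf_{0}+mf_{1}+Lf_{1}.
$$
\end{theorem}
\begin{proof}
The first statement is the identity
$\gamma(\Psi(\DP_{\www}))=\sum_{\sigma}t_{|\sigma|}\varphi(\sigma)$. For the
second, assume by symmetry that the new letter is $\xxx$. Then
$f_{0}(j)=2^{|\www|}\varphi(-j)$ and $f_{1}(j)=2^{|\www|}\varphi(j)$.
Theorem~\ref{theorem_sum} gives
\begin{equation}
\label{equation_transfer}
\varphi'(\sigma)=X_{|\sigma|}\varphi(\sigma)
+\sum_{\tau<\sigma}t_{|\tau|}\varphi(\tau).
\end{equation}
Multiply by $2^{|\www|+1}$, take $\sigma=\mp j$, and use $2X_{j}=m(j)+t_{j}$.
\end{proof}

Expanding this recursion writes $l+h$ as a sum of tree functions. By
\eqref{equation_extensions}, it therefore expresses $2^{n}\Psi(\DP_{\www})$ as a
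sum of terms $\omega(\epsilon(\pi))$ over linear extensions of trees, with no
cancellation.

\section{An inequality for the $\ccc\ddd$-index}
\label{section_inequality}

\begin{theorem}
\label{theorem_inequality}
Let $\uuu$ and $\vvv$ be $\xxx\yyy$-words with $|\uuu|+|\vvv|=n-3$. Then every
$\ccc\ddd$-monomial of degree $n$ other than $\ccc^{n}$ has a positive
coefficient in
$$
\Psi(\DP_{\uuu\yyy\xxx\vvv})-\Psi(\DP_{\uuu\yyy\yyy\overline{\vvv}}).
$$
\end{theorem}

We will see that this difference is a pairing of two functions of the form
$h-l$. These need not lie in $\Cone$, so we first separate their positive and
negative parts. Attach to each word two functions $P,Q$ and a constant $T$,
starting with $P=Q=0$ and $T=1$ for the empty word. Write $S=l+h$. When a letter
is appended, put
$$
(f_{0},f_{1},\chi,\psi)=
\begin{cases}
(l,h,Q,P)&\text{for a continuation},\\
(h,l,P,Q)&\text{for a turn},
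\end{cases}
$$
and define
$$
P'=LS+m\psi,\qquad Q'=m\chi,\qquad T'=ZS.
$$
In this notation Theorem~\ref{theorem_rule} reads $l'=Uf_{0}$ and
$h'=T'+Wf_{1}$.

\begin{lemma}
\label{lemma_bounds}
For every word $\www$ the following hold.
\begin{enumerate}
\item[(a)] The functions $l$ and $h$ are decreasing, and
$l,h\succeq m^{|\www|}$.
\item[(b)] $h-l=P-Q$. Equivalently, $f_{0}-f_{1}=\chi-\psi$.
\item[(c)] $0\preceq P,Q\preceq T\preceq h$.
\item[(d)] The functions $P$ and $Q$ are plain and vanish at $0$, and
$e^{2}P\succeq-\mu T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the length. Part (a) follows from the two forms of the
recursion. For (b), note that $h'-l'=LS-m(f_{0}-f_{1})=P'-Q'$. For (c), both
$m\chi$ and $m\psi$ are at most $mT=RT\preceq Rh\preceq RS$. Hence
$P',Q'\preceq LS+RS=T'$, and $T'\preceq h'$ because $Wf_{1}\succeq0$. Finally,
$P$ and $Q$ are sums of terms $m^{i}\cdot L\zeta$ with $\zeta\succeq0$. So
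Lemma~\ref{lemma_error} gives $e^{2}P\succeq-\mu P\succeq-\mu T$.
\end{proof}

The next two lemmas control the effect of a long run. Let
$\lambda_{i}=U^{i}1$, which is a decreasing function. Put $\theta_{1}=1/2$, and
$\theta_{i}=1$ for $i\geq2$.

\begin{lemma}
\label{lemma_Y}
For $s\geq1$ the function $Y_{s}=R(k\lambda_{s})-m^{s}\cdot Rk$ satisfies
$$
Y_{s}\succeq e^{2}p\cdot\sum_{i=1}^{s-1}\theta_{i}\,m^{s-1-i}\lambda_{i-1}.
$$
\end{lemma}
\begin{proof}
We have $Y_{0}=0$, and by \eqref{equation_commutator},
$$
Y_{i+1}=mY_{i}+RRR_{-}\lambda_{i}+e^{2}\cdot W\lambda_{i}.
$$
Thus $Y_{1}=RRk\succeq0$, which is the case $s=1$. For $i\geq1$, equation
\eqref{equation_WU} gives $Y_{i+1}\succeq mY_{i}+e^{2}p\lambda_{i-1}$. By
\eqref{equation_mR}, \eqref{equation_e} and \eqref{equation_plain},
$$
mY_{1}\succeq RR_{-}Rk=RRRk-e^{2}\cdot Rk\succeq-\tfrac12e^{2}p.
$$
Hence $Y_{2}\succeq\frac12e^{2}p$, and the remaining cases follow by induction.
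\end{proof}

\begin{lemma}
\label{lemma_key}
Whenever a letter is appended to a word $\www$, the function
$$
\Xi=p\chi-2p\psi+4R(kf_{1})
$$
lies in $\Cone$.
\end{lemma}
\begin{proof}
If $\www$ is empty, then $\psi=0$. For a continuation,
Lemma~\ref{lemma_bounds} gives
$4R(kh)\succeq4T\cdot Rk=2pT\succeq2pP=2p\psi$. This settles both cases.

It remains to treat a turn after a non-empty word. Let $s\geq1$ be the length
of the last run of $\www$. For $0\leq i\leq s$, let the subscript $i$ refer to
the prefix of $\www$ that contains exactly $i$ letters of this run and all
earlier letters. The run begins with a turn, which is followed by
continuations. Hence
$$
Q_{s}=m^{s}P_{0},\qquad P_{s}\succeq\sum_{i=0}^{s-1}m^{s-1-i}\cdot LS_{i},
\qquad l_{i}=U^{i}h_{0}\succeq T_{0}\lambda_{i}\quad(1\leq i\leq s).
$$
Also $S_{i}\succeq T_{0}\lambda_{i}$ for $0\leq i\leq s$. Since
$T_{0}\succeq P_{0}$, we obtain
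$$
\Xi=pP_{s}-2pQ_{s}+4R(kl_{s})\succeq pP_{s}+4P_{0}Y_{s}.
$$
Lemma~\ref{lemma_Y} and the bound $e^{2}P_{0}\succeq-\mu T_{0}$ now give
$$
\Xi\succeq p\cdot\sum_{i=1}^{s-1}m^{s-1-i}\cdot
\bigl(LS_{i}-4\theta_{i}T_{0}\,\mu\lambda_{i-1}\bigr).
$$
We show that each expression in parentheses lies in $\Cone$.

First, $\lambda_{i}=W\lambda_{i-1}+2R\lambda_{i-1}\succeq2R\lambda_{i-1}$. By
\eqref{equation_LR} and \eqref{equation_decreasing},
$LR\lambda_{i-1}\succeq L(\lambda_{i-1}\cdot L_{+}1)\succeq\mu\lambda_{i-1}$.
Therefore
\begin{equation}
\label{equation_first_half}
Ll_{i}\succeq2T_{0}\,\mu\lambda_{i-1},
\end{equation}
which suffices for $i=1$. For $i\geq2$ we have
$h_{i-1}\succeq T_{i-1}=ZS_{i-2}$, and so
$$
h_{i}\succeq T_{i}=Zl_{i-1}+Zh_{i-1}
\succeq T_{0}\cdot(Z\lambda_{i-1}+Z1\cdot Z\lambda_{i-2}).
$$
By \eqref{equation_decreasing},
$Z\lambda_{i-1}\succeq L\lambda_{i-1}\succeq\lambda_{i-1}\cdot L1$ and
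$$
Z1\cdot Z\lambda_{i-2}=(m+L1)\cdot(L\lambda_{i-2}+R\lambda_{i-2})
\succeq(m\lambda_{i-2}+R\lambda_{i-2})\cdot L1=\lambda_{i-1}\cdot L1.
$$
Thus $T_{i}\succeq2T_{0}\lambda_{i-1}\cdot L1$. Since $(L1)^{2}=LL1+\mu$ by
\eqref{equation_LL}, it follows that
$$
Lh_{i}\succeq T_{i}\cdot L1\succeq2T_{0}\,\mu\lambda_{i-1}.
$$
Adding this to \eqref{equation_first_half} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_inequality}]
Take $N\geq n$. Let $\vvv^{*}$ be the reverse of $\vvv$. Consider the step from
$\uuu$ to $\uuu\yyy$, and mark with a tilde the corresponding objects for the
step from $\overline{\vvv^{*}}$ to $\overline{\vvv^{*}}\yyy$. The polytope
$\DP_{\uuu\yyy\xxx\vvv}$ is obtained by gluing $\DP_{\uuu\yyy}$ to
$\DP_{\overline{\vvv^{*}}\yyy}$ along their last coordinates. Gluing
$\DP_{\uuu\yyy}$ to $\DP_{\vvv^{*}\xxx}$ instead gives
$\DP_{\uuu\yyy\yyy\overline{\vvv}}$. By Lemma~\ref{lemma_gluing}, the images of
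the two $\ccc\ddd$-indices under $\gamma$ are
$$
2^{-n}Z(l'\tilde{l}'+h'\tilde{h}')\qquad\text{and}\qquad
2^{-n}Z(l'\tilde{h}'+h'\tilde{l}').
$$
Their difference is $2^{-n}Z(\Delta\tilde{\Delta})$, where $\Delta=h'-l'$ and
$\tilde{\Delta}=\tilde{h}'-\tilde{l}'$.

By Lemma~\ref{lemma_bounds}(b) there are two expressions for $\Delta$:
$$
\Delta=G\chi+g=G(\chi-\psi)+2Lf_{1},
\qquad\text{where } g=L(S-\chi)+m\psi.
$$
Since $\chi\preceq h$, we have $g\succeq Ll\succeq L(m^{|\uuu|})$. Applying $W$
to the second expression and using Lemma~\ref{lemma_identities} gives
$$
-W\Delta=p(\chi-\psi)+2R(kf_{1})=\tfrac12(\Xi+p\chi).
$$
The same statements hold with tildes. The first expression gives
$$
\Delta\tilde{\Delta}=g\tilde{g}+\tilde{\Delta}\cdot G\chi
+\Delta\cdot G\tilde{\chi}-G\chi\cdot G\tilde{\chi}.
$$
Hence, by \eqref{equation_G} and \eqref{equation_WU},
\begin{align*}
Z(\Delta\tilde{\Delta})
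&=Z(g\tilde{g})-Z(\chi\cdot W\tilde{\Delta})-Z(\tilde{\chi}\cdot W\Delta)
-Z(p\chi\tilde{\chi})\\
&=Z\bigl(g\tilde{g}+\tfrac12\chi\tilde{\Xi}+\tfrac12\tilde{\chi}\Xi\bigr).
\end{align*}
By Lemma~\ref{lemma_key}, the last argument of $Z$ is the sum of
$f=L(m^{|\uuu|})\cdot L(m^{|\vvv|})$ and an element of $\Cone$. In view of
Lemma~\ref{lemma_positive} and the injectivity of $\gamma$ in degree $n$, it
remains to show that each monomial other than $\ccc^{n}$ occurs in the
expansion \eqref{equation_extensions} of $Zf$.

The tree of $f$ has root $1$ and edges $2\to1$ and $3\to1$. Each of the vertices
$4,\ldots,n$ is the head of an edge from $2$ or $3$. So every permutation
beginning with $23$ or $32$ is a linear extension. The permutation
$3214\cdots n$ gives $\ddd\ccc^{n-2}$. For any other monomial containing
$\ddd$, form a sign word $\epsilon$ by replacing $\ccc$ with $+$ and $\ddd$ with
$+-$. There is a least $i\geq3$ with $\epsilon_{i}=-$, and either $i=n$ or
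$\epsilon_{i+1}=+$. Begin with $23$ or $32$ according to $\epsilon_{2}$, and put
$1$ in position $i$. Fill the positions $3,\ldots,i-1$ and $i+1,\ldots,n$ with
the values $4,\ldots,n$, following the prescribed signs within each of these two
segments. The resulting permutation has sign word $\epsilon$.
\end{proof}

\begin{corollary}
\label{corollary_max}
Let $\vvv$ and $\www$ be words of length $n-1$, where $\www$ is alternating and
$\vvv$ is not. Then every monomial of degree $n$ other than $\ccc^{n}$ has a
strictly larger coefficient in $\Psi(\DP_{\www})$ than in $\Psi(\DP_{\vvv})$.
Moreover, $f_{S}(\DP_{\www})>f_{S}(\DP_{\vvv})$ for every non-empty
$S\subseteq\{0,\ldots,n-1\}$.
\end{corollary}
\begin{proof}
Exchanging $\xxx$ and $\yyy$ gives an affinely equivalent polytope, so we may
assume that $\vvv$ contains $\yyy\yyy$. Theorem~\ref{theorem_inequality} then
produces a word with one more run and larger coefficients, and we iterate. By
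the definition of $\gamma$, the number $f_{S}$ is a non-negative linear
combination of the $\ccc\ddd$-coefficients. A monomial with a single $\ddd$,
covering a position that corresponds to an element of $S$, enters with positive
weight.
\end{proof}

\begin{example}
{\rm
Up to affine equivalence there are three descent polytopes of dimension $4$.
Their $\ccc\ddd$-indices are
\begin{align*}
\Psi(\DP_{\xxx\xxx\xxx})&=\ccc^{4}+3\ddd\ccc^{2}+5\ccc\ddd\ccc+3\ccc^{2}\ddd+4\ddd^{2},\\
\Psi(\DP_{\xxx\yyy\yyy})&=\ccc^{4}+5\ddd\ccc^{2}+8\ccc\ddd\ccc+4\ccc^{2}\ddd+7\ddd^{2},\\
\Psi(\DP_{\xxx\yyy\xxx})&=\ccc^{4}+6\ddd\ccc^{2}+10\ccc\ddd\ccc+5\ccc^{2}\ddd+10\ddd^{2}.
\end{align*}
They have $120$, $180$ and $224$ complete flags, respectively.
}
\end{example}

\section{The $f$-polynomial for a given number of runs}
\label{section_runs}

This section is independent of the preceding ones and has its own notation. The
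$f$-polynomial $F=\sum_{i=0}^{n}f_{i}t^{i}$ of $\DP_{\vvv}$ depends only on the
composition $s=(s_{1},\ldots,s_{k})$ formed by the run lengths of $\vvv$. We
denote it by $F_{s}$. It is unchanged when $s$ is replaced by its reverse
$s^{*}$. For a polynomial in $t$, write $g>0$ if $g$ is non-zero and has
non-negative coefficients. Exponents in a composition denote repetition.

\begin{theorem}
\label{theorem_runs}
Let $n-1=rk+a$ with $r\geq1$ and $0\leq a<k$, and let
$\hat{s}=(r,(r+1)^{a},r^{k-a-1})$. Then $F_{\hat{s}}-F_{s}>0$ for every
composition $s$ of $n-1$ into $k$ parts other than $\hat{s}$ and its reverse.
\end{theorem}

The proof improves a composition by reversing blocks. This method goes back to
work of Motzkin and Straus~\cite{MS} and Ramharter~\cite{Ramharter} on extremal
continuants; the constant term of $F_{s}$ is a continuant. See also~\cite{EM}.
The point here is that a reversal changes all coefficients in the same
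direction.

Put $q=t+1$ and $\rho=2t+1$. We use \cite[Lemma~3.1 and equation~(3.1)]{CE}:
the $f$-polynomial of $\DP_{\vvv}$ equals $K_{\vvv}+L_{\vvv}+t+2$, where $K$ and
$L$ vanish for the empty word and
$$
K_{\yyy\vvv}=K_{\vvv},\qquad L_{\xxx\vvv}=L_{\vvv},\qquad
K_{\xxx\vvv}=L_{\yyy\vvv}=q\cdot(K_{\vvv}+L_{\vvv}+q).
$$
For a word $\vvv$ with composition $s$ that is empty or begins with $\xxx$, let
$V_{s}$ be the column vector with entries
$$
\Sigma_{s}=1+\frac{\rho\cdot(K_{\vvv}+L_{\vvv})}{2q^{2}},\qquad
D_{s}=\frac{K_{\vvv}-L_{\vvv}}{2q^{2}}.
$$
The recursion shows that $K/q^{2}$ and $L/q^{2}$ are polynomials with
non-negative coefficients, and that
$K_{\xxx\vvv}-L_{\xxx\vvv}=qK_{\vvv}+tL_{\vvv}+q^{2}$. Hence $\Sigma_{s}>0$, and
$D_{s}>0$ when $s$ is non-empty. The recursion also translates into
$V_{s}=M(s)V_{\varnothing}$, where $V_{\varnothing}=(1,0)^{\mathsf T}$ and
$$
M(s)=A^{s_{1}}J\cdots A^{s_{k}}J,\qquad
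A=\frac12\begin{pmatrix}\rho+2&-\rho\\1&1\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Note that $\det A=q$. Define two bilinear forms by
$$
\langle u,v\rangle=u_{1}v_{1}+\rho\,u_{2}v_{2},\qquad
[u,v]=u_{2}v_{1}-u_{1}v_{2}.
$$
The matrices $J$ and $AJ$ are self-adjoint for the first form. So is $A^{b}J$,
being a palindromic product of them. Thus the adjoint of $M(s)$ is $M(s^{*})$.
We also have
\begin{equation}
\label{equation_bracket}
[V_{s},JV_{s'}]=D_{s}\Sigma_{s'}+\Sigma_{s}D_{s'}>0
\qquad\text{unless $s$ and $s'$ are both empty.}
\end{equation}

\begin{lemma}
\label{lemma_reversal}
Let $B$ be a composition whose first part is smaller than its last part. Suppose
that $\Sigma_{s}=\langle u,M(B)v\rangle$ and
$\Sigma_{s'}=\langle u,M(B^{*})v\rangle$, where $[u,v]>0$. Then
$F_{s'}-F_{s}>0$.
\end{lemma}
\begin{proof}
Let $b$ be the first part of $B$ and let $Y=A^{b}J$. Obtain $C$ from $B^{*}$ by
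deleting the last part and subtracting $b$ from the first part. Then
$M(B^{*})=YJM(C)Y$, and taking adjoints gives $M(B)=YM(C^{*})JY$. The matrix
$H=JM(C)-M(C^{*})J$ is skew-adjoint, and $H_{21}=-D_{C}-D_{C^{*}}$. Therefore
$$
\Sigma_{s'}-\Sigma_{s}=\langle Yu,HYv\rangle=\rho\cdot H_{21}\cdot[Yu,Yv]
=\rho\cdot q^{b}\cdot(D_{C}+D_{C^{*}})\cdot[u,v].
$$
Multiplying by $2q^{2}/\rho$ gives $F_{s'}-F_{s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_runs}]
There are finitely many compositions. So it suffices to show that $s$ is
$\hat{s}$ or $\hat{s}^{*}$ whenever no composition $s'$ with the same sum and
number of parts has $F_{s'}-F_{s}>0$. Note that if $s=(C_{1},B,C_{2})$, then
$\Sigma_{s}=\langle u,M(B)v\rangle$ with $u=V_{C_{1}^{*}}$ and $v=V_{C_{2}}$.
We use this choice of $u$ and $v$ in Steps 2--4.

\emph{Step 1.} Suppose that $s_{j}\geq s_{i}+2$, where by symmetry $i<j$. Take
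$$
B=(s_{i},\ldots,s_{j-1},s_{j}-1),\qquad u=V_{(s_{i-1},\ldots,s_{1})},\qquad
v=JV_{(1,s_{j+1},\ldots,s_{k})}.
$$
Then $\Sigma_{s}=\langle u,M(B)v\rangle$, and $[u,v]>0$ by
\eqref{equation_bracket}. Reversing $B$ replaces the parts $s_{i},\ldots,s_{j}$
with $s_{j}-1,s_{j-1},\ldots,s_{i+1},s_{i}+1$. By Lemma~\ref{lemma_reversal}
this increases $F_{s}$. Hence $a$ parts equal $r+1$ and the others equal $r$. We
may assume that $a>0$.

\emph{Step 2.} Suppose that $s_{k}=r+1$. If $s_{i}=r$ for some $i>1$, the lemma
applies to $B=(s_{i},\ldots,s_{k})$, since $v=JV_{\varnothing}$ and $C_{1}$ is
non-empty. So $s=(r,(r+1)^{k-1})=\hat{s}$. The case $s_{1}=r+1$ is symmetric.
From now on $s_{1}=s_{k}=r$, and we write $Y=A^{r}J$.

\emph{Step 3.} If the parts equal to $r+1$ are not consecutive, then
$s=(\ldots,r+1,B,r,\ldots)$, where $B$ begins with $r$ and ends with $r+1$. Here
$u=YJV_{C}$ for a composition $C$ beginning with $1$, and $v=YV_{C'}$ for some
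$C'$. Thus $[u,v]=q^{r}[V_{C'},JV_{C}]>0$, and the lemma applies. Hence
$s=(r^{b},(r+1)^{a},r^{c})$ with $b,c\geq1$.

\emph{Step 4.} If $b,c\geq2$, take $B=(r^{b-1},(r+1)^{a})$. Then
$u=YJV_{\varnothing}$ and $v=YV_{C'}$ with $C'=(r^{c-1})$ non-empty. Again
$[u,v]>0$ and the lemma applies. So $b=1$ or $c=1$, as required.
\end{proof}

\section{Order polytopes of trees}
\label{section_trees}

The order polytope of an oriented tree with $n$ vertices is the subset of
$[0,1]^{n}$ where $x_{u}\leq x_{v}$ for each edge $u\to v$. Call the orientation
\emph{alternating} if each vertex is a source or a sink. The alternating
orientations of a tree give affinely equivalent polytopes.

\begin{theorem}
\label{theorem_trees}
For every tree with $n$ vertices and every $0\leq i\leq n-1$, the order polytope
of an alternating orientation has more $i$-dimensional faces than that of any
non-alternating orientation. However, there are trees for which the number of
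complete flags is not maximized by an alternating orientation.
\end{theorem}
\begin{proof}
Let $v$ be a vertex that is neither a source nor a sink. Reverse all edges in
the branches at $v$ that begin with an outgoing edge. This increases by one the
number of vertices that are sources or sinks. Let $A$ be the order polytope of
$v$ together with the unchanged branches, and $B$ that of $v$ together with the
reversed branches. The new polytope is obtained by gluing $A$ to $B$ along
$x_{v}$, and the old one by gluing $A$ to the image of $B$ under $x\mapsto1-x$.

Let $A_{i}$ and $B_{i}$ be the faces where $x_{v}=i$. By
Lemma~\ref{lemma_gluing}, the $f$-polynomial increases by
$$
\bigl(F(A_{1})-F(A_{0})\bigr)\cdot\bigl(F(B_{1})-F(B_{0})\bigr).
$$
Since $v$ is a sink, $A_{0}$ is a translate of the proper face of $A_{1}$ where
the neighbors of $v$ have coordinate $0$. So the first factor has positive
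coefficients in degrees $0,\ldots,\dim A_{1}$, and likewise for the second. As
$\dim A_{1}+\dim B_{1}=n-1$, iteration proves the first statement.

For the second statement set $t_{0}=0$ and $t_{1}=\cdots=t_{N}=1/N$. As
$N\to\infty$, the value of $\gamma(\Psi)$ tends to the number of complete flags
divided by $n!$. For the coordinate of a chosen root, $\varphi(-j)$ and
$\varphi(j)$ are uniformly approximated by polynomials $\varphi_{-}$ and
$\varphi_{+}$ in $y=1-j/N$, and the number of complete flags is
$n!\int_{0}^{1}(\varphi_{-}+\varphi_{+})$. Indeed, a single vertex has
$(\varphi_{-},\varphi_{+})=(1,1)$, and gluing multiplies these pairs. By
\eqref{equation_transfer}, adding an edge from the root to a new root replaces
the pair with
$$
\Bigl(y\varphi_{-}+\int_{0}^{y}\varphi_{-},\quad
y\varphi_{+}+\int_{0}^{1}\varphi_{-}+\int_{y}^{1}\varphi_{+}\Bigr).
$$
Reversing all edges interchanges the two entries.

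Thus a single edge has the pair $(2y,2)$ at its head and $(2,2y)$ at its tail. A
star with $r$ outgoing edges has the pair $2^{r}(1,y^{r})$ at its center. Adding
an edge from the center to a new root $v$ gives $2^{r}(2y,g_{r})$, where
$g_{r}=1+y^{r+1}+(1-y^{r+1})/(r+1)$. Glue four copies of this tree at $v$, and
attach one more leaf to $v$. The orientation alternates when the last edge
points to $v$. The number of complete flags for this orientation, minus the
number when the last edge is reversed, equals
$$
n!\cdot2^{4r+1}\int_{0}^{1}(1-y)\bigl(g_{r}^{4}-16y^{4}\bigr)\,dy.
$$
As $r\to\infty$ the integral tends to $1/2-16/30<0$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{theorem_runs} is proved only for the $f$-polynomial. Does the same
composition maximize the $\ccc\ddd$-index among words with $k$ runs? Our proof
uses the fact that alternating bilinear forms in two dimensions are
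proportional, and this has no evident counterpart for chains of faces.

The number of complete flags is a positive combination of the
$\ccc\ddd$-coefficients. So Theorem~\ref{theorem_trees} shows that
Corollary~\ref{corollary_max} fails for some trees. For which trees does it
hold, and which orientation has the most complete flags when it does not?

Fourier~\cite{Fourier} proved that the $f$-vector of the order polytope of a
poset is bounded by that of its chain polytope. It would be interesting to know
whether this inequality also lifts to the $\ccc\ddd$-index.

\end{document}
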